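\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Detach}{\textsc{Detach}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Approximately EFX and Pareto Optimal Allocations\\ for Indivisible Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether $m$ indivisible chores can be divided among $n$ agents in a way that is both Pareto optimal (PO) and approximately envy-free up to any item (EFX).
For general additive costs, $2$-EFX allocations are known to exist, and PO is known to be compatible with the weaker notion EF1.
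Approximate EFX and PO, however, have been obtained together only in restricted classes, such as bi-valued instances.
We show that every instance with positive additive costs has an allocation that is $12n$-EFX and exactly PO.
We also give an algorithm that computes a $30n^2$-EFX and PO allocation in polynomial time, for any number of agents.
No ratio depending only on $n$ is possible if PO is strengthened to fractional PO, or if EFX must hold after the removal of a chore of cost zero.
Whether a constant ratio is compatible with PO remains open.
\end{abstract}

\section{Introduction}

A division of chores is usually judged by its fairness and by its efficiency.
When chores are indivisible, envy cannot always be avoided, and two relaxations of envy-freeness have become standard.
An allocation is \emph{envy-free up to one item} (EF1)~\cite{LMMS04} if an agent's envy disappears once some chore is removed from her bundle.
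It is \emph{envy-free up to any item} (EFX)~\cite{CKMPSW19} if the removal of an arbitrary chore suffices, and $\alpha$-EFX if this holds up to a factor $\alpha$.
The standard notion of efficiency is \emph{Pareto optimality} (PO): no reallocation helps one agent without hurting another.

Zhou and Wu~\cite{ZW24} gave the first approximation of EFX for additive chores with a ratio independent of $m$, namely $3n^2-n$.
They observed that such guarantees are often obtained by making other agents' bundles more costly, and asked whether approximate EFX can be combined with PO.
There has since been much progress on the two sides of this question.
Without efficiency, the ratio was reduced to $4$ by Garg, Murhekar and Qin~\cite{GMQ25} and to $2$ by Garg and Murhekar~\cite{GM26}.
A ratio of $3+\varepsilon$ can be achieved in polynomial time~\cite{Murhekar26,QFLLC26}, while exact EFX allocations may fail to exist~\cite{HT26}.
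With efficiency, Mahara~\cite{Mahara26} proved that EF1 and PO allocations always exist.

These results do not answer the question.
The EFX ratio of an EF1 allocation can be arbitrarily large, and the exchanges that lead to the ratios above do not preserve PO.
To the best of our knowledge, no EFX ratio depending only on $n$ was known to be compatible with PO for general positive additive costs.

\subsection{Main Results}

We answer the question of Zhou and Wu with a ratio linear in $n$.

\smallskip
\noindent{\bf Result 1} (Theorem~\ref{thm:existence}){\bf .}
{\em Every instance with $n$ agents and positive additive costs has a $12n$-EFX and PO allocation.}
\smallskip

The proof starts from the allocation of Mahara~\cite{Mahara26}, which comes from a fixed-point argument.
For an additional factor of $O(n)$ we can avoid that step.
Thus the quadratic guarantee of~\cite{ZW24} can be achieved efficiently together with exact PO.

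\smallskip
\noindent{\bf Result 2} (Theorem~\ref{thm:poly}){\bf .}
{\em For any number of agents with positive additive costs, a $30n^2$-EFX and PO allocation can be computed in polynomial time.}
\smallskip

Both results extend to nonnegative costs under the variant of EFX in which only chores of positive cost are removed (Section~\ref{sec:prelim}).
We do not obtain a constant ratio, and we have no lower bound that grows with $n$.

\paragraph{Main Challenge}
The usual way to certify PO is to exhibit market prices.
Prices certify \emph{fractional} PO (fPO), which is incompatible with every bounded EFX ratio, already for two agents (Observation~\ref{obs:limits}).
The reason is that an agent who receives a very costly chore may have to receive nothing else, not even the small chores that she does best.
The resulting waste must then be protected by indivisibility.
If she can trade her costly chore for a slightly cheaper one, she can use her saving to take the small chores back and compensate her trading partner.
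We need to rule out every trade of this kind, among any number of agents.

\paragraph{Our Techniques}
We start from an allocation supported by prices and repeatedly set aside a costly chore.
Each time we \emph{retire} one agent, who will end up with a single chore.
The retired agent need not be the owner of the costly chore: she is the agent whose bundle is cheapest for the others to take over.
With this choice, one quantity bounds both the work passed on to the remaining agents (from above) and their costs for each other's bundles (from below).

Next we enlarge the set of costly chores until it is separated by a gap from the costs of all agents who do not hold one.
The costly chores are then redistributed by a matching that gives priority to the retired agents.
We show that a Pareto improvement could only permute these chores, and that the choice of the matching leaves no useful permutation.

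\subsection{Other Related Works}

Giving costly chores to agents who receive nothing else is a common step in approximating EFX~\cite{ZW24,GMQ25,GM26}.
Closest to our work is the framework of Garg and Murhekar~\cite{GM26}, which also begins with the price-EF1 allocation of~\cite{Mahara26} but gives up efficiency.
Price-EF1 was introduced for goods by Barman, Krishnamurthy and Vaish~\cite{BKV18}.
Our polynomial-time starting point builds on the earning-restricted markets of~\cite{GMQ25}, who round them to $(n-1)$-EF1 and PO allocations, and on the flow-based price updates of Qin et al.~\cite{QFLLC26}.
Murhekar~\cite{Murhekar26} gives an approximation scheme for these markets.

For restricted costs, EFX and PO allocations exist for binary instances~\cite{TWYZ25}, for three bi-valued agents~\cite{GMQ23}, and for two types of chores~\cite{TwoTypes26}.
When all costs lie in $\{1,k\}$, PO is compatible with $3$-EFX~\cite{GMQ25} and with $(2-1/k)$-EFX~\cite{LWZ25}.
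On the negative side, EFX and fPO are incompatible for two agents~\cite{GMQ23}, and EFX and PO are incompatible for four agents with positive bi-valued costs~\cite{HT26}.

\subsection{Paper Outline}

Section~\ref{sec:prelim} contains the definitions and introduces balanced allocations.
Section~\ref{sec:main} turns a balanced allocation into one that is approximately EFX and PO, which proves Result~1.
Section~\ref{sec:poly} computes a balanced allocation in polynomial time, which proves Result~2.
Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $N$ be a set of $n\ge 2$ agents and $M$ a set of $m$ chores.
Agent $i$ has an additive cost function $c_i$, and $c_i(e)>0$ for all $e\in M$ unless stated otherwise.
In statements about running time the costs are rational.
An allocation $\bX=(X_1,\ldots,X_n)$ is a partition of $M$.
We abbreviate $X\cup\{e\}$ to $X+e$ and $X\setminus\{e\}$ to $X-e$.

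\begin{definition}[$\alpha$-EFX]
An allocation $\bX$ is $\alpha$-EFX if $c_i(X_i-e)\le\alpha\cdot c_i(X_j)$ for all $i,j\in N$ and $e\in X_i$.
\end{definition}

\begin{definition}[PO]
An allocation $\bX$ is PO if no allocation $\bX'$ satisfies $c_i(X'_i)\le c_i(X_i)$ for all $i\in N$ with at least one strict inequality.
It is fPO if no fractional allocation does so.
\end{definition}

The following example explains the assumptions in our results.

\begin{observation}\label{obs:limits}
For every $\alpha\ge1$, there is a two-agent instance with positive costs and no $\alpha$-EFX and fPO allocation.
There is also one with nonnegative costs and no $\alpha$-EFX and PO allocation.
\end{observation}
\begin{proof}
Let chores $(a,h,b)$ cost $(\varepsilon,L,1)$ to agent $1$ and $(1,L,\varepsilon)$ to agent $2$, where $L>\alpha$.
If $0<\varepsilon<1$, the chores are listed in increasing order of $c_1(e)/c_2(e)$, so every fPO allocation gives agent $1$ a prefix of this list.
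An $\alpha$-EFX allocation has no empty bundle, so agent $1$ must receive $a$ and agent $2$ must receive $b$.
If $\varepsilon=0$, PO forces the same assignment of $a$ and $b$.
In both cases the owner of $h$ has cost $L$ after dropping her other chore, while the other bundle costs her $1$.
\end{proof}

Zero costs cause no difficulty if the EFX condition is imposed only for chores $e$ with $c_i(e)>0$.
In that case we apply our results to the chores that have positive cost for everyone, and give each other chore to an agent for whom it costs zero.
This preserves both the ratio and PO.

Multiplying $c_i$ by a positive number, which we call \emph{scaling}, affects neither $\alpha$-EFX nor PO.
For a fixed scaling, the \emph{price} of a chore is $p(e)=\min_{i\in N}c_i(e)$, and $p(X)=\sum_{e\in X}p(e)$.

\begin{definition}[Balanced Allocation]
An allocation $\bZ$ is \emph{$\rho$-balanced} if, for some scaling of the costs and some chores $h_i\in Z_i$, $i\in N$,
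\begin{enumerate}
\item $c_i(e)=p(e)$ for all $i\in N$ and $e\in Z_i$;
\item $p(Z_i)\ge1$ for all $i\in N$;
\item $\sum_{i\in N}p(Z_i-h_i)\le\rho$.
\end{enumerate}
\end{definition}

Note that there is no upper bound on $p(h_i)$.
We use the theorem of Mahara in the following form, which is also the one used in~\cite{GM26}.

\begin{theorem}[\cite{Mahara26}]\label{thm:mahara}
For positive additive costs, there are an allocation $\bZ$ and positive numbers $\pi(e)$, $e\in M$, with the following properties.
For every agent $i$, each chore in $Z_i$ minimizes $c_i(e)/\pi(e)$ over $M$.
Moreover, every nonempty $Z_i$ contains a chore $h_i$ with $\pi(Z_i-h_i)\le\min_{j\in N}\pi(Z_j)$.
\end{theorem}

\section{Existence of $O(n)$-EFX and PO Allocations}\label{sec:main}

In this section we prove our main result.

\begin{theorem}\label{thm:existence}
Every instance with positive additive costs has a $12n$-EFX and PO allocation.
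\end{theorem}

It follows from a general conversion, which we use again in Section~\ref{sec:poly}.

\begin{theorem}\label{thm:convert}
Given a $\rho$-balanced allocation, together with its scaling and its chores $h_i$, a $6(\rho+n)$-EFX and PO allocation can be computed in polynomial time.
\end{theorem}

Fix such an allocation $\bZ$ and let $K=\rho+n$.
The scaling, the prices $p$ and the chores $h_i$ stay fixed throughout the proof.

\subsection{The Allocation Algorithm}

We maintain a set $A\subseteq N$ of \emph{active} agents, a bundle $Y_i$ for each $i\in A$, and a set $H\subseteq\{h_1,\ldots,h_n\}$ of \emph{heavy} chores.
Initially $A=N$, $Y_i=Z_i$ and $H=\emptyset$.
Agents outside $A$ are \emph{retired}.
The chore $h_i$ is \emph{attached} if $i\in A$ and $h_i\in Y_i$.
An active agent $i$ is a \emph{holder} if $h_i$ is attached and heavy, and \emph{ordinary} otherwise.

The \emph{remainder} of an active agent $i$ is $r_i=c_i(Y_i-h_i)$.
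A retired agent keeps the value $r_i$ that she had when she retired.
We write $D=\sum_{i\in N}r_i$.
When $|A|\ge2$, the \emph{replacement cost} of an active agent $j$ is
\[
R_j=\sum_{e\in Y_j}\ \min_{i\in A\setminus\{j\}}c_i(e).
\]
Let $W$ be the smallest replacement cost of an ordinary agent.
We set $W=\infty$ if $|A|=1$ or no agent is ordinary.
By definition,
\begin{equation}\label{eq:view}
c_i(Y_j)\ge W\qquad\text{for every ordinary agent $j$ and every active agent $i\ne j$.}
\end{equation}
Finally, when $H\neq\emptyset$ we let $\mu=\min_{h\in H}p(h)$.
All these quantities refer to the current state.

\paragraph{The Algorithm}
The operation $\Detach(i)$ is applied only when $h_i$ is attached and $W<\infty$.
It has two steps.
\begin{enumerate}
\item Remove $h_i$ from $Y_i$, and add it to $H$ if it is not there already. Agent $i$ is now ordinary.
\item Retire an ordinary agent $j$ whose replacement cost is now smallest.
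Give each chore of $Y_j$ to a remaining active agent who has the least cost for it.
\end{enumerate}
Algorithm~\ref{alg:main} uses this operation in its first two phases.
Phase~1 detaches chores that are too costly compared with $W$.
Phase~2 makes the heavy chores unaffordable for ordinary agents, and keeps the remainders of holders small.
Phase~3 redistributes the heavy chores.

In Phase~3, let $B$ be the set of retired agents and holders.
Each holder $i$ is given a limit $b_i$.
A bijection $\sigma:B\to H$ is \emph{admissible} if $c_i(\sigma(i))\le b_i$ for every holder $i$.

\begin{algorithm}[htb]
\caption{Retire and Match}\label{alg:main}
\KwIn{A $\rho$-balanced allocation $\bZ$ with chores $h_1,\ldots,h_n$}
\tcp{Phase 1}
\While{some attached chore has price greater than $4KW$}{
  let $h_i$ be an attached chore of maximum price, and apply $\Detach(i)$\;
}
\lIf{$H=\emptyset$}{\Return $\bZ$}
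\tcp{Phase 2}
\Repeat{neither condition holds}{
  \uIf{some ordinary agent $i$ has $h_i\in Y_i$ and $c_i(Y_i)\ge\mu$}{
    add $h_i$ to $H$, so that $i$ becomes a holder\;
  }
  \ElseIf{some holder $i$ has $r_i>2W$}{
    apply $\Detach(i)$\;
  }
}
\tcp{Phase 3}
\For{each holder $i$}{
  $b_i\gets c_i(h_i)$\;
  \lWhile{some $h\in H$ has $b_i<c_i(h)\le b_i+r_i$}{$b_i\gets c_i(h)$}
}
choose an admissible $\sigma$ that minimizes $\sum_{i\text{ retired}}c_i(\sigma(i))$ and, subject to this, $\sum_{i\text{ holder}}c_i(\sigma(i))$\;
set $X_i\gets\{\sigma(i)\}$ for retired agents, $X_i\gets Y_i-h_i+\sigma(i)$ for holders, and $X_i\gets Y_i$ for ordinary agents\;
\KwOut{$\bX=(X_1,\ldots,X_n)$}
\end{algorithm}

Every application of $\Detach$ retires an agent and requires $|A|\ge2$, so there are at most $n-1$ of them.
Every other iteration of Phase~2 that changes the state adds a chore to $H$.
Hence the first two phases terminate.

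\begin{lemma}\label{lem:invariants}
The following hold throughout Phases 1 and 2.
\begin{enumerate}
\item The sets $Y_i\setminus H$, $i\in A$, partition $M\setminus H$.
Every $e\in Y_i$ satisfies $c_i(e)=\min_{k\in A}c_k(e)$.
\item $|H|$ equals the number of retired agents plus the number of holders.
\item No remainder decreases. An application of $\Detach$ increases $D$ by at most the value of $W$ just before it.
\item $W\ge1$, and $W$ never decreases.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two properties hold initially and are preserved by both kinds of operation.
Initially we also have $R_j\ge p(Z_j)\ge1$ for all $j$.
Turning an ordinary agent into a holder changes no remainder and cannot decrease $W$.

Consider $\Detach(i)$, and let $W_0$ be the value of $W$ before it.
The first step changes no remainder and increases no replacement cost.
Hence the retiring agent $j$ has $R_j\le W_0$.
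The second step adds exactly $R_j$ in total to the remainders of the other agents, which proves the third property.

After the first step, every ordinary agent other than $i$ has replacement cost at least $W_0$.
If $j\ne i$, then also $R_i\ge R_j\ge W_0$.
So all ordinary agents who stay active have replacement cost at least $W_0$.
The second step only enlarges their bundles and shrinks $A$, so these costs do not decrease.
\end{proof}

Suppose the algorithm returns $\bZ$.
Then $c_i(Z_i)\le4KW+\rho\le5KW$ for every $i$, so $\bZ$ is $5K$-EFX by~\eqref{eq:view}.
It is PO because it minimizes the total scaled cost.

From now on we assume that Phase~1 detaches at least one chore.
Let $P$ be the price of the last chore detached in Phase~1, and let $w$ be the value of $W$ just before that operation.
Then $P>4Kw$.

\begin{lemma}\label{lem:gap}
At the end of Phase 2,
\begin{enumerate}
\item every attached chore has price at most $\min\{P,4KW\}$;
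\item $D\le2Kw<P/2<\mu$;
\item every ordinary agent $i$ has $c_i(Y_i)<\mu$, and every holder $i$ has $r_i\le2W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Phase~1 detaches chores in nonincreasing order of price.
At its end, the first property therefore holds and $\mu=P$.
The first property persists, because no chore becomes attached again and $W$ does not decrease.

Let $D_1$ be the value of $D$ after Phase~1.
By Lemma~\ref{lem:invariants},
\[
D_1\le\rho+(n-1)w\le Kw.
\]
In Phase~2, $\Detach(i)$ increases $D$ by at most $W<r_i/2$.
It is applied at most once to each agent, and remainders do not decrease.
The final values thus satisfy $D-D_1\le\frac12\sum_{i\in N}r_i=D/2$.
Hence $D\le2Kw<P/2$.

In Phase~2, the value $\mu$ changes only when some agent $i$ becomes a holder.
At that moment $p(h_i)=c_i(Y_i)-r_i\ge\mu-r_i$, so $\mu$ decreases by at most $r_i$.
This also happens at most once per agent.
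Therefore, at the end, $\mu\ge P-D>P/2$.

An ordinary agent $i$ with $h_i\notin Y_i$ has $c_i(Y_i)=r_i\le D<\mu$.
For all other active agents, the third property is the stopping condition of Phase~2.
\end{proof}

In Phase~3, the limit $b_i$ is raised at most $|H|-1\le n-1$ times, each time by at most $r_i$.
Thus every holder $i$ satisfies
\begin{gather}
b_i+r_i\le p(h_i)+n\cdot r_i,\label{eq:limit}\\
c_i(h)\le b_i+r_i\ \Longrightarrow\ c_i(h)\le b_i\qquad\text{for all }h\in H.\label{eq:closed}
\end{gather}
An admissible bijection exists: we have $|B|=|H|$, and each holder $i$ can be matched to $h_i$.
The required $\sigma$ is found by a minimum-cost perfect matching computation with lexicographically ordered costs.
Hence the algorithm runs in polynomial time, and by Lemma~\ref{lem:invariants} it allocates every chore.

\subsection{The Approximation Ratio}

\begin{lemma}\label{lem:fair}
The allocation $\bX$ is $6K$-EFX.
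\end{lemma}
\begin{proof}
Retired agents receive one chore each, so they satisfy the EFX condition.
Fix an active agent $i$ and another agent $j$.
We show that $c_i(X_i)\le6K\cdot c_i(X_j)$.
By Lemma~\ref{lem:gap} and~\eqref{eq:limit},
\[
c_i(X_i)\le\min\{P,4KW\}+
\begin{cases}
D&\text{if $i$ is ordinary,}\\
n\cdot\min\{D,2W\}&\text{if $i$ is a holder.}
\end{cases}
\]
\begin{itemize}
\item If $j\in B$, then $X_j$ contains a heavy chore, so $c_i(X_j)\ge\mu>P/2$.
Since $D<P/2$, we get
\[
c_i(X_i)\le P+nD\le(n+2)\cdot c_i(X_j)\le6K\cdot c_i(X_j).
\]
\item If $j$ is ordinary, then $W<\infty$, and $c_i(X_j)\ge W$ by~\eqref{eq:view}.
Since $D\le2Kw\le2KW$ and $n\le K$, we get
\[
c_i(X_i)\le4KW+2KW\le6K\cdot c_i(X_j).\qedhere
\]
\end{itemize}
\end{proof}

\subsection{Pareto Optimality}

\begin{lemma}\label{lem:po}
The allocation $\bX$ is PO.
\end{lemma}
\begin{proof}
Let $\bX'$ be an allocation with $c_i(X'_i)\le c_i(X_i)$ for all $i\in N$.
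We show that all these inequalities are equalities.
Consider a heavy chore $h\in X'_i$.
\begin{itemize}
\item Agent $i$ is not ordinary, because an ordinary agent has $c_i(X_i)<\mu\le c_i(h)$.
\item If $i$ is a holder, then $c_i(h)\le c_i(X_i)\le b_i+r_i$, so $c_i(h)\le b_i$ by~\eqref{eq:closed}.
\item If $i$ is retired, then $c_i(h)\le c_i(\sigma(i))$.
Since costs are positive, equality implies $X'_i=\{h\}$.
\end{itemize}
By the first item we can define a map $\varphi:B\to B$, where $\varphi(j)$ is the owner of $\sigma(j)$ in $\bX'$.

Let $C$ be a cycle of $\varphi$, possibly of length one.
Define $\sigma'$ by $\sigma'(\varphi(j))=\sigma(j)$ for $j\in C$, and $\sigma'(j)=\sigma(j)$ for $j\notin C$.
By the second and third items, $\sigma'$ is admissible and increases the cost of no retired agent.
The choice of $\sigma$ now has two consequences.
First,
\begin{equation}\label{eq:retired}
c_i(\sigma'(i))=c_i(\sigma(i))\quad\text{and}\quad X'_i=\{\sigma'(i)\}\qquad\text{for every retired }i\in C.
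\end{equation}
Second, since the total cost of the retired agents is unchanged, the holders in $C$ satisfy
\begin{equation}\label{eq:holders}
\sum_{i\in C\cap A}c_i(\sigma'(i))\ge\sum_{i\in C\cap A}c_i(\sigma(i)).
\end{equation}
It follows from~\eqref{eq:holders} and Lemma~\ref{lem:gap} that
\[
\sum_{i\in C\cap A}c_i\big(X'_i-\sigma'(i)\big)
\le\sum_{i\in C\cap A}\big(c_i(X_i)-c_i(\sigma(i))\big)
=\sum_{i\in C\cap A}r_i\le D<\mu.
\]
Together with~\eqref{eq:retired}, this shows that no agent in $C$ has a second heavy chore in $\bX'$.
In other words, every agent on a cycle has exactly one preimage under $\varphi$.
If some agent were on no cycle, her orbit would enter a cycle at an agent with two preimages.
Hence the cycles of $\varphi$ partition $B$.

By~\eqref{eq:retired}, every retired agent has the same cost in $\bX'$ as in $\bX$, and $\bX'$ gives all of $M\setminus H$ to active agents.
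Summing~\eqref{eq:holders} over the cycles gives
\[
\sum_{i\in A}c_i(X'_i)\ \ge\ \sum_{i\text{ holder}}c_i(\sigma(i))+\sum_{e\in M\setminus H}\ \min_{k\in A}c_k(e)\ =\ \sum_{i\in A}c_i(X_i),
\]
where the equality follows from the first property of Lemma~\ref{lem:invariants}.
So no active agent is better off either.
\end{proof}

Lemmas~\ref{lem:fair} and~\ref{lem:po} complete the proof of Theorem~\ref{thm:convert}.
The same cycle argument handles instances with few chores.

\begin{lemma}\label{lem:few}
If $m\le n$, an EFX and PO allocation can be computed in polynomial time.
\end{lemma}
\begin{proof}
Take a minimum-cost assignment of the chores to distinct agents, which is EFX.
Consider an allocation in which nobody is worse off.
Agents who had no chore still have none, so mapping the old owner of each chore to its new owner sends the set of old owners to itself.
Rotating the chores along a cycle of this map cannot lower the total cost.
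Hence every agent on the cycle has the same cost as before and no second chore.
As in Lemma~\ref{lem:po}, all old owners then lie on cycles, and nobody is better off.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Lemma~\ref{lem:few} we may assume $m>n$.
Take $\bZ$ and $\pi$ from Theorem~\ref{thm:mahara}.
Some bundle has at least two chores, so $\min_j\pi(Z_j)>0$.
Normalize $\pi$ so that this minimum is $1$, and scale each $c_i$ so that $\min_e c_i(e)/\pi(e)=1$.
Then $p=\pi$ and $\bZ$ is $n$-balanced.
Theorem~\ref{thm:convert} gives a $12n$-EFX and PO allocation.
\end{proof}

\section{Computation in Polynomial Time}\label{sec:poly}

In this section we replace Theorem~\ref{thm:mahara} by an efficient procedure.

\begin{theorem}\label{thm:poly}
There is a polynomial-time algorithm that computes a $30n^2$-EFX and PO allocation for every instance with positive additive costs.
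\end{theorem}

By Lemma~\ref{lem:few} we assume $m>n$.
Let $t=1/(20n^2)$.
For a given scaling, the \emph{weight} of a chore is $q_e=\min\{1,p(e)\}$.
A fractional allocation $x$ consists of numbers $x_{ie}\ge0$ with $\sum_ix_{ie}=1$ for each $e\in M$.
We say that agent $i$ \emph{carries} weight $q_ex_{ie}$ of chore $e$, and her \emph{load} is $E_i=\sum_eq_ex_{ie}$.

We first find a fractional allocation with nearly equal loads in which every chore goes to agents of nearly minimum cost.
We then make the second property exact, as PO requires, and finally round.

\subsection{Obtaining a Fractional Allocation}

The next lemma adapts the capped-price procedure of Qin et al.~\cite{QFLLC26}.
We need different parameters, so we include a proof.

\begin{lemma}\label{lem:fractional}
In polynomial time we can compute a scaling and a fractional allocation $x$ such that $\sum_eq_e=n-\frac12$, every load is at most $1$, and $c_i(e)\le(1+t)p(e)$ whenever $x_{ie}>0$.
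\end{lemma}
\begin{proof}
We maintain multipliers $\lambda_i$, initially $1$, and let $p_\lambda(e)=\min_i\lambda_ic_i(e)$.
In each round we find $s>0$ such that the numbers $q_e=\min\{1,s\,p_\lambda(e)\}$ sum to $n-\frac12$.
This is a piecewise linear equation, and it has a solution because $m>n$.
Join chore $e$ to agent $i$ if $\lambda_ic_i(e)\le(1+t)p_\lambda(e)$.
A maximum flow computation has one of two outcomes.
\begin{itemize}
\item It finds a fractional allocation along these edges with all loads at most $1$.
We scale each $c_i$ by $s\lambda_i$ and stop.
\item It finds a nonempty set $S\subseteq N$ such that the chores whose neighbors all lie in $S$ have total weight greater than $|S|$.
We multiply $\lambda_i$ by $1+t$ for every $i\in S$.
This multiplies $p_\lambda(e)$ by $1+t$ for all those chores, and decreases it for no chore.
\end{itemize}

To bound the number of rounds, let $G(z)=\exp(z)$ for $z\le0$ and $G(z)=1+z$ for $z\ge0$.
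This function is increasing and convex, and $G'(z)=\min\{1,\exp(z)\}$.
For $z\in\mathbb R^M$ define
\[
F(z)=\min_{y\in\mathbb R}\Big\{\sum_{e\in M}G(y+z_e)-\big(n-\tfrac12\big)y\Big\},
\]
and consider the potential
\[
\Psi(\lambda)=F(\ln p_\lambda)-\big(1-\tfrac1{2n}\big)\sum_{i\in N}\ln\lambda_i.
\]
For $z=\ln p_\lambda$ the minimum is attained at $y=\ln s$, where $G'(y+z_e)=q_e$.
Bounding each term $G$ from below by its tangent at this point, and using $\sum_eq_e=n-\frac12$, gives
\[
F(z')\ge F(z)+\sum_{e\in M}q_e(z'_e-z_e)\qquad\text{for all }z'\in\mathbb R^M.
\]
Hence an update increases $\Psi$ by at least
\[
\Big(|S|-\big(1-\tfrac1{2n}\big)|S|\Big)\ln(1+t)\ge\frac{\ln(1+t)}{2n}.
\]

The function $F$ is monotone, and adding a number $a$ to all coordinates adds $(n-\frac12)a$ to its value.
Let $c_{\min}$ and $c_{\max}$ be the smallest and largest input costs.
Initially $\Psi\ge F(0)+(n-\frac12)\ln c_{\min}$.
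At all times $p_\lambda(e)\le c_{\max}(\prod_i\lambda_i)^{1/n}$, so $\Psi\le F(0)+(n-\frac12)\ln c_{\max}$.
There are therefore $O(n^4\ln(c_{\max}/c_{\min}))$ updates.
Each $\lambda_i$ is a power of $1+t$ whose exponent is at most the number of updates, so all numbers have polynomial length.
\end{proof}

From now on $c_i$, $p$, $q$ and $E_i$ refer to the output of Lemma~\ref{lem:fractional}.
The \emph{support} of a fractional allocation is the bipartite graph that joins each agent to the chores of which she has a positive share.

\begin{lemma}\label{lem:exact}
In polynomial time we can compute a fractional allocation $x^*$ and numbers $\nu_i\in[1/1.1,\,1]$ such that $x^*$ has the same loads as $x$, its support is a forest, and
\[
x^*_{je}>0\ \Longrightarrow\ \nu_jc_j(e)=\min_{i\in N}\nu_ic_i(e).
\]
\end{lemma}
\begin{proof}
Among the fractional allocations with loads $E_i$, let $x^*$ minimize $\sum_{i,e}q_ex^*_{ie}\ln(c_i(e)/p(e))$.
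This is a minimum-cost flow problem in the variables $q_ex^*_{ie}$, which minimum-mean cycle canceling solves in polynomially many iterations~\cite{GT89}.
Finding a minimum-mean cycle only requires comparing sums of polynomially many of these logarithms.
This can be done exactly by comparing products of rationals.
By optimality, every cycle in the support has zero cost.
We push flow along such cycles until the support is a forest.

We claim that $c_j(e)\le(1+t)^np(e)$ whenever $x^*_{je}>0$.
This is clear if $x_{je}>0$.
Otherwise, decompose the difference between the flows of $x^*$ and $x$ into simple cycles that agree in sign with this difference, and take one that increases the edge $(j,e)$.
Its cost is at most $0$, since otherwise undoing it would improve $x^*$.
It decreases at most $n$ edges, all in the support of $x$, and each of these has unit cost at most $\ln(1+t)$.
All unit costs are nonnegative, so the claim follows.

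Now form a directed graph on $N$.
For each support edge $(j,e)$ of $x^*$ and each $i\ne j$, add an arc from $i$ to $j$ of length $\ln(c_i(e)/c_j(e))$.
There is no negative cycle, because shifting a small amount of weight along it would preserve the loads and improve $x^*$.
By the claim, every arc has length at least $-n\ln(1+t)$.
Let $\ln\nu_j$ be the least length of a path ending at $j$, where the empty path is allowed.
The numbers $\nu_j$ are rational and are computed by the Bellman--Ford algorithm.
They satisfy $1\ge\nu_j\ge(1+t)^{-n^2}\ge1/1.1$.
The shortest path inequalities give $\nu_jc_j(e)\le\nu_ic_i(e)$ for every support edge $(j,e)$ and every agent $i$.
\end{proof}

\subsection{Rounding}

As in the rounding of earning-restricted equilibria in~\cite{GMQ25}, we lose a factor of $O(n)$ in order to give each agent at most one chore of large price.

\begin{lemma}\label{lem:round}
In polynomial time we can compute an allocation $\bZ$ within the support of $x^*$, and chores $h_i\in Z_i$, such that $p(Z_i)\ge1/(4n)$ and $p(Z_i-h_i)<1$ for all $i\in N$.
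\end{lemma}
\begin{proof}
Let $\tau=1/(4n)$, and root each tree of the support at an agent.
Working upwards from the leaves, call an agent \emph{short} if those of her child chores that have no short child have total weight less than $\tau$.
Let $a_i$ be the sum of $\tau+1-E_j$ over all agents $j$ in the subtree of $i$, including $i$.
These terms are positive, and their sum over all agents is $\frac14+\frac12=\frac34$.

\begin{claim}\label{claim:short}
Every short agent $i$ has a parent chore, and carries weight more than $1-a_i$ of it.
\end{claim}
\begin{proof}
We use induction from the leaves.
Suppose a child chore of $i$ has a short child $j$.
The chore has weight at most $1$ and $j$ carries more than $1-a_j$ of it, so $i$ carries less than $a_j$ of it.
The other child chores of $i$ have total weight less than $\tau$.
Let $J$ be the set of agents two levels below $i$.
The part of $E_i$ that does not come from child chores therefore exceeds
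\[
E_i-\tau-\sum_{j\in J}a_j=1-a_i\ge\tfrac14.
\]
This part must come from a parent chore.
\end{proof}

By Claim~\ref{claim:short}, no root is short.
Moreover, no chore has two short children, because together they would carry weight more than $2-\frac34>1$.

We now process the agents from the roots downwards.
Agent $i$ takes her child chores that are leaves, and also her parent chore if it was passed to her.
While her bundle has weight less than $\tau$, she adds a child chore that has no short child.
She passes each remaining child chore to its short child if it has one, and to an arbitrary child otherwise.

A short agent receives her parent chore, which has weight more than $\frac14\ge\tau$.
Any other agent can reach weight $\tau$ by definition.
So the procedure is well defined, and $p(Z_i)\ge\tau$ for all $i$.
We choose $h_i$ as follows.
\begin{itemize}
\item If $i$ added chores in order to reach weight $\tau$, let $h_i$ be the last of them.
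Then $Z_i-h_i$ has weight less than $\tau$.
\item Otherwise, let $h_i$ be her parent chore if she received it, and an arbitrary chore of $Z_i$ if not.
Then $Z_i-h_i$ consists of leaves, which she carries entirely in $x^*$.
She also carries a positive weight of $h_i$, so $Z_i-h_i$ has weight less than $E_i\le1$.
\end{itemize}
In both cases $Z_i-h_i$ has weight less than $1$, and hence its price equals its weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Compute $\bZ$ by Lemmas~\ref{lem:fractional}, \ref{lem:exact} and~\ref{lem:round}, and scale each $c_i$ by $4.4n\cdot\nu_i$.
By Lemma~\ref{lem:exact}, every chore is now held by an agent of minimum cost.
The new price of a chore $e$ lies between $4n\cdot p(e)$ and $4.4n\cdot p(e)$.
Thus each $Z_i$ has new price at least $1$, and each $Z_i-h_i$ has new price at most $4.4n$.
So $\bZ$ is $4.4n^2$-balanced.
Theorem~\ref{thm:convert} gives a PO allocation whose EFX ratio is at most $6(4.4n^2+n)\le30n^2$, using $n\ge2$.
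\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

We showed that exact Pareto optimality is compatible with $O(n)$-EFX for all positive additive costs, and that the ratio $O(n^2)$ can be reached in polynomial time.
In both allocations, every agent either has at most one chore or is approximately envy-free without removing any chore.

The main question left open is whether the ratio can be made constant, as it can without PO.
Our argument looks for a gap among the costs of up to $n$ heavy chores, and such a gap may first appear at $\Omega(n)$ times the cost of an ordinary bundle.
A sublinear ratio therefore seems to need a different certificate of efficiency.
A more immediate question is whether an $O(n)$-balanced allocation can be computed in polynomial time.
By Theorem~\ref{thm:convert}, this would make the linear bound algorithmic.

\end{document}
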